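\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\oF}{\overline{F}}
\def\proof{\noindent{\bf Proof.\ \ }}
\def\endpf{\hfill $\Box$ \medskip}

\begin{document}

\title{The survival of stationary particles in asymmetric ballistic annihilation is not monotone in their density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a formula for the probability that a stationary particle survives in ballistic annihilation with three arbitrary velocities, and use it to settle a conjecture of Junge and Lyu. Their proposed criterion for survival is correct, but the critical density need not be unique. For Poisson initial positions and sufficiently unequal speeds, raising the density of stationary particles can take the system through at least three phase transitions.
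\end{abstract}

\section{Introduction}

With a view to a conjecture about phase transitions, recalled below, we study the survival probability
$$
\theta := (1-q_L)(1-q_R)
$$
of a stationary particle in three-velocity ballistic annihilation. Particles are placed on the line with independent spacings of atomless law $m$. Independently, each is a {\em right-mover} of velocity $1$, a {\em blockade} of velocity $0$, or a {\em left-mover} of velocity $-v<0$, with respective probabilities
$$
r:=\lambda(1-p), \qquad p, \qquad \ell:=(1-\lambda)(1-p) \qquad (0<p,\lambda<1).
$$
Particles which meet annihilate. Almost surely there are no triple collisions.

Put a particle at $0$, and run the particles on its right by themselves. Let $D_L\le\infty$ be the distance travelled by the first of them to reach $0$, and $\tau_L:=D_L/v$ its arrival time. Define $D_R=\tau_R$ in the same way from the particles on the left. Then $\tau_L$ and $\tau_R$ are independent, and we set $q_L:=\IP(\tau_L<\infty)$ and $q_R:=\IP(\tau_R<\infty)$. Our first theorem expresses $q_L$ and $q_R$ in terms of the order of the two arrivals.

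\begin{theorem}\label{T1}
For all values of the parameters,
\begin{equation}\label{qs}
q_L=\min\Big\{1,\frac{L_0}{1-L_0}\Big\},\qquad q_R=\min\Big\{1,\frac{R_0}{1-R_0}\Big\},
\end{equation}
where $L_0:=\ell+p\,\IP(\tau_R<\tau_L<\infty)$ and $R_0:=r+p\,\IP(\tau_L<\tau_R<\infty)$. Also
\begin{equation}\label{quarter}
p(1+q_L)(1+q_R)\le 1,\qquad\mbox{with equality if }\theta>0 .
\end{equation}
Moreover, with $\alpha_R=1-\alpha_L:=\IP(\tau_R<\tau_L\mid \tau_R,\tau_L<\infty)$, we have $\theta>0$ if and only if
\begin{equation}\label{crit}
p>\Psi:=\max\Big\{\frac{2\lambda-\alpha_R}{2\lambda+2\alpha_L},\ \frac{2(1-\lambda)-\alpha_L}{2(1-\lambda)+2\alpha_R}\Big\}.
\end{equation}
\end{theorem}

Since $\Psi$ depends on $p$, this does not say that there is a single threshold. For fixed $m$, $\lambda$ and $v$ let
$$
p_c^-:=\inf\{p:\theta>0\},\qquad p_c^+:=\sup\{p:\theta=0\}.
$$
By (\ref{quarter}), $\theta=0$ for $p\le1/4$ and $\theta>0$ for $p\ge 1/2$. Our main result is that in between, survival can appear and then disappear again.

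\begin{theorem}\label{T2}
Suppose that $m$ has a bounded density and a finite mean, as it does for Poisson initial positions. There are constants $c_0\in\mathbb R$ and $c_1,v_0>0$ with the following property. If $v\ge v_0$ and $|\lambda-\frac13-c_0v^{-1/2}|\le 1/v$, then there exist $\frac14<p_1<p_2<p_3<\frac12$ such that
$$
\theta(p_1)=0,\qquad\theta(p_2)>0,\qquad\theta(p_3)=0,
$$
and $p_3-p_2\ge c_1v^{-1/2}$. In particular $p_c^-<p_c^+$.
\end{theorem}

Reflection exchanges $(\lambda,v)$ with $(1-\lambda,1/v)$, so the same happens for small $v$. In the proof, left-movers prevail at $p_1$, meaning that $q_L=1$, and right-movers prevail at $p_3$. By (\ref{quarter}) they cannot both prevail when $p>1/4$, and this forces a window in which blockades survive.

\medskip

The argument has two parts:
\begin{itemize}
\item An exact calculation on an interval of exponential length. We take this device from Balabdaoui and Pitman \cite{BP}. They cut a Brownian path into excursions at the vertices of its concave majorant, and obtain a product formula by making the time horizon exponential. Here the surviving particles, ordered by velocity as the faces of the majorant are by slope, cut the system into self-annihilating pieces. An exponential horizon removes the constraint on the total length of the pieces, and leads to a quadratic equation for the Laplace transform of $D_L$.
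\item A study of that equation as $v\to\infty$. Its limit is a deformation of the Wiener--Hopf factorization for Brownian motion with drift. We represent the derivative of the limiting escape probability as the mean lifetime of a killed random walk, and deduce that the escape probability has infinite slope at its threshold.
\end{itemize}

To place these results, recall that the three-velocity model was studied in 1995 by Krapivsky, Redner and Leyvraz \cite{KRL} and by Droz, Rey, Frachebourg and Piasecki \cite{DRFP}. In the symmetric case $\lambda=1/2$, $v=1$, they predicted a single transition at $p=1/4$. After partial results in \cite{Dyg,ST}, this was proved by Haslegrave, Sidoravicius and Tournier \cite{HST}, who found that $\theta=(2-p^{-1/2})_+^2$. The asymmetric case was taken up by Junge and Lyu \cite{JL}. They proved that
\begin{equation}\label{JLb}
\max\Big\{\frac14,\frac{1-2\lambda}{2-2\lambda},\frac{2\lambda-1}{2\lambda}\Big\}\le p_c^-\le p_c^+\le\max\Big\{\frac{\lambda}{1+\lambda},\frac{1-\lambda}{2-\lambda}\Big\},
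\end{equation}
and that $p\le\Psi$ implies $\theta=0$.\footnote{Our $\Psi$ is their $F$ for atomless spacings. Its two terms are mirror images. In the arXiv version of \cite{JL}, the two $\alpha$'s in the second denominator are printed the other way round.} They conjectured that $p>\Psi$ implies $\theta>0$, and that there is a unique critical density. Theorem \ref{T1} proves the first half of this conjecture, and Theorem \ref{T2} disproves the second.

In Section \ref{comp} we show that the upper bound in (\ref{JLb}) is sharp, and that the inequality (\ref{quarter}) holds for every bounded velocity law. We have no closed form for $\alpha_R$, and we do not know whether multiple transitions occur for every $v\ne1$.

\section{Annihilation on an interval of exponential length}

Write $0=x_0<x_1<x_2<\cdots$ for the initial positions on the right of the origin. The next lemma takes the place of the conditional independence of Brownian excursions. It holds for any velocities.

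\begin{lemma}\label{sep}
Let $i<j$ be particles whose lines of motion meet at time $t>0$. They annihilate each other if and only if
\begin{itemize}
\item they do so when all particles outside $[x_i,x_j]$ are removed;
\item $i$ is alive at time $t$ when all particles on its right are removed;
\item $j$ is alive at time $t$ when all particles on its left are removed.
\end{itemize}
\end{lemma}

\proof
While $i$ and $j$ are both alive, their paths separate the other particles into three groups which do not interact.
\endpf

A left-mover cannot be caught from the right, so its fate depends only on the particles to its left. The mirror statement holds for right-movers. Denote the three types by $R,B,L$. For $ab\in\{RB,BL,RL\}$ let
$$
Q_{ab}(dx):=\sum_{n\ge1}\IP(x_n\in dx,\ E_n^{ab}),
$$
where $E_n^{ab}$ is the event that particles of types $a$ and $b$, put at $0$ and $x_n$, annihilate each other when the only other particles are the random ones at $x_1,\dots,x_{n-1}$. Then on $(0,\infty)$
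\begin{equation}\label{laws}
\IP(D_L\in dx)=\ell\,Q_{BL}(dx),\qquad \IP(D_R\in dx)=r\,Q_{RB}(dx).
\end{equation}
For $s>0$ put $z:=\IE e^{-sx_1}$, $\sigma:=(1-z)/z$, and
$$
X(s):=\IE e^{-sD_R},\quad Y(s):=\IE e^{-sD_L},\quad J(s):=\IE[e^{-s(D_L+D_R)};\tau_R<\tau_L].
$$
Let $L:=\ell+pJ$ and $R:=r+p(XY-J)$. As $s\downarrow0$ these tend to $L_0$ and $R_0$, and $J$ tends to $J_0:=\IP(\tau_R<\tau_L<\infty)$.

\begin{proposition}\label{quad}
For all $s>0$,
\begin{equation}\label{Q}
Y=z\big(L+(1-L)Y^2\big),\qquad X=z\big(R+(1-R)X^2\big).
\end{equation}
\end{proposition}

In the symmetric case this reduces to the quartic equation of \cite{HST}; see also \cite{HT}. Related identities at $s=0$ are in \cite{JL}. The first step of the proof is the decomposition used in those papers. The second is modelled on the duality lemma for random walks \cite[XII.2]{Fel}.

\medskip

\proof
Let $H:=r\ell\int e^{-sx}Q_{RL}(dx)$. We split $Y$ according to the fate of the particle at $x_1$, using Lemma \ref{sep} and (\ref{laws}). If it is a left-mover, the contribution is $z\ell$. Otherwise it must be annihilated, by particle $j$ say, if $0$ is to be reached. Particles $1,\dots,j$ are then all dead, so $D_L=x_j+D_L'$, where $D_L'$ is the copy of $D_L$ defined by the particles beyond $x_j$. The pair $(1,j)$ of type $BL$ contributes $zpY^2$, and the type $RL$ contributes $zHY$. For the type $RB$ we need in addition $x_j-x_1<D_L'/v$, and the contribution is $zpJ$. So
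\begin{equation}\label{first}
Y/z=L+(pY+H)Y .
\end{equation}

Now let $T$ be an independent exponential variable of rate $s$, and let $N$ be the number of left-movers which survive among the particles in $(0,T)$. A surviving left-mover separates the particles on its two sides. Hence the starting points of such survivors form a renewal process with increments distributed as $D_L$. By lack of memory $\IP(N\ge k)=Y^k$, so $\IE N=Y/(1-Y)$.

We count again, looking to the left from each survivor. Let $\beta$ be the probability that a left-mover put at $0$ survives among the particles in $(-T,0)$. Write $-y_k$ for the position of the $k$th particle on the left, with $y_0=0$, and $S_k$ for the event that this left-mover survives among the first $k$ of them. Given those $k$ particles, the chance that they are exactly the particles in $(-T,0)$ is $e^{-sy_k}(1-z)$. The spacing $x_1$ has no effect on collisions in $(0,\infty)$, so
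$$
\IE N=\ell z\sum_{k\ge0}\IE[e^{-sy_k};S_k]=\frac{\ell z\beta}{1-z}.
$$
The left-mover at $0$ is destroyed by a right-mover from $(-T,0)$ with probability $H/\ell$. To be destroyed by a blockade at $-x$, it needs $T>x$, and the blockade must not be hit from the left before time $x/v$. Given $T>x$, the rest of the interval is again exponential. So this second possibility has probability
$$
p\int e^{-sx}\big(1-\IE[e^{-sD_R};D_R<x/v]\big)Q_{BL}(dx)=\frac p\ell\,(Y-J).
$$
Thus $\ell\beta=L-pY-H$, and the two counts give $pY+H=L-\sigma Y/(1-Y)$. Substitution in (\ref{first}) yields $Y-zY^2=zL(1-Y^2)$. This is the first equation in (\ref{Q}), and the second is its mirror image.
\endpf

It is convenient to rewrite the first equation as
\begin{equation}\label{Q2}
L-\frac{Y}{1+Y}=\frac{\sigma Y}{1-Y^2}.
\end{equation}
Add this to its mirror image, use $L+R=1-p(1-XY)$, and divide by $1-XY$. The result no longer involves $J$:
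\begin{equation}\label{star}
\sigma(X+Y)=(1-X)(1-Y)\big[1-p(1+X)(1+Y)\big].
\end{equation}
For later use, note that $D_R<D_L/v$ when $\tau_R<\tau_L$, so that
\begin{equation}\label{JJ}
J_0-J(s)\le(1+1/v)\,\IE[1-e^{-sD_L};\ \tau_R<\tau_L<\infty].
\end{equation}

\paragraph{Proof of Theorem \ref{T1}.}
Since $z<1$, the convex polynomial $z(L+(1-L)y^2)-y$ is positive at $y=0$ and negative at $y=1$. So $Y$ is its smaller root:
\begin{equation}\label{root}
Y=\frac{2zL}{1+\sqrt{1-4z^2L(1-L)}}.
\end{equation}
Letting $s\downarrow0$ here and in the mirror formula gives (\ref{qs}). Letting $s\downarrow0$ in (\ref{star}), where the bracket must be positive, gives (\ref{quarter}).

Condition (\ref{crit}) is equivalent to the pair of inequalities
\begin{equation}\label{pair}
r<\alpha_Lp+\alpha_R/2,\qquad \ell<\alpha_Rp+\alpha_L/2 .
\end{equation}
By definition $r=R_0-p\alpha_Lq_Lq_R$. If $q_R=1$, then $R_0\ge1/2$ by (\ref{qs}) and $pq_L\le 1/2-p$ by (\ref{quarter}), so the first inequality in (\ref{pair}) fails. Likewise the second fails if $q_L=1$. Conversely, if $\theta>0$ then $R_0=q_R/(1+q_R)=pq_R(1+q_L)$. Hence $r=\alpha_Lpq_R+\alpha_RR_0$ with $q_R<1$ and $R_0<1/2$. This gives the first inequality, and the second follows by symmetry.
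\endpf

\section{The distribution of $\tau_L$ for large $v$}

In this section $m$ is as in Theorem \ref{T2}. We rescale it to have mean $1$, and write $\|m\|_\infty$ for the bound on its density. The variable $D_R$ is the sum of the first spacing and an independent remainder, so its density on $(0,\infty)$ has the same bound. Let $F_v(t):=\IP(\tau_R\le t)$ and $\oF_v:=1-F_v$. The letters $c$ and $K$ denote positive constants which may change from line to line.

For $a\in\mathbb R$ and $b>0$, the {\em regime $(a,b)$} means any sequence of parameters with
$$
v\to\infty,\qquad a_v:=4\sqrt v\,\big(\tfrac12-\ell\big)\to a,\qquad p=\frac14+\frac{b}{8\sqrt v}.
$$
Let $T_s$ be an independent exponential variable of rate $s$, and put
$$
h_v(t):=\sqrt v\,\IP(\tau_L>t),\qquad \eta_v(s):=\IE h_v(T_s)=\sqrt v\,\big(1-Y(s/v)\big).
$$
With $f:=1-Y(s)$, equation (\ref{Q2}) and the bounds $L\ge\ell$ and $\sigma Y\le1-z\le s$ give $f\,((1-\ell)f+2\ell-1)\le s$. So for large $v$
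\begin{equation}\label{apriori}
1-Y(s)\le 3|1-2\ell|+\sqrt{3s},\qquad h_v(t)\le\frac{\eta_v(1/t)}{1-e^{-1}}\le4\big(|a_v|+t^{-1/2}\big).
\end{equation}

\begin{lemma}\label{right}
In every regime, $\tau_R$ converges in distribution to a finite variable $\tau$ whose law depends only on $m$. Its distribution function $F$ has density at most $\|m\|_\infty$, and $\oF:=1-F$ satisfies
\begin{equation}\label{tail}
c(1+t)^{-1/4}\le\oF(t)\le K(1+t)^{-1/4}.
\end{equation}
Also, for large $v$, we have $\oF_v(t)\ge ct^{-1/3}$ for $1\le t\le2v^{2/3}$.
\end{lemma}

\proof
For fixed $s$ we have $J(s)\le\|m\|_\infty/(sv)\to0$. So $Y(s)$ tends to $Y_\infty:=(1-\sqrt{1-z^2})/z$ by (\ref{root}). For $p=1/4$ and $Y=Y_\infty$, the left side of (\ref{star}) increases with $X\in[0,1]$ and the right side decreases. Hence $X(s)$ converges to the unique solution $X_\infty(s)$. As $s\downarrow0$ we have $\sigma\sim s$ and $1-Y_\infty\sim\sqrt{2s}$. So (\ref{star}) gives first $X_\infty\to1$, and then $1-X_\infty\sim(8s)^{1/4}$. The continuity theorem and Karamata's Tauberian theorem \cite[XIII.1, XIII.5]{Fel} give the convergence, with $\oF(t)\sim (8/t)^{1/4}/\Gamma(3/4)$. The bound on the density passes to the limit.

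For the last claim let $1/v\le s\le1$, $e:=1-X(s)$ and $f:=1-Y(s)$. Since $p\ge1/4$, (\ref{star}) gives $cs\le ef(e+f)$, while $f\le K\sqrt s$ by (\ref{apriori}). So $cs^{1/4}\le e\le st+\oF_v(t)$. Take $s=\varepsilon t^{-4/3}$ with $\varepsilon$ a small constant.
\endpf

\begin{proposition}\label{limit}
For each $a\in\mathbb R$ there is a unique nonincreasing right-continuous function $h=h_a$ on $(0,\infty)$, with $0\le h(t)\le4(|a|+t^{-1/2})$, such that
\begin{equation}\label{WH}
\IE h(T_s)\,\big(\IE h(\tau\wedge T_s)-a\big)=2s\qquad(s>0).
\end{equation}
In the regime $(a,b)$, $h_v\to h_a$ at all continuity points of $h_a$.
\end{proposition}

\proof
Uniqueness is shown in the appendix (Lemma \ref{diff}). By (\ref{apriori}) and Helly's theorem, it remains to check that any subsequential limit $h$ of $h_v$ satisfies (\ref{WH}). Evaluate (\ref{Q2}) at $s/v$ and multiply by $4v(1-Y(s/v))$ to get
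$$
\eta_v(s)\big(\eta_v(s)+4p\sqrt v\,J(s/v)-a+o(1)\big)=2s+o(1).
$$
Now $J(s/v)=\IE[e^{-s\tau_L}e^{-s\tau_R/v};\tau_R<\tau_L]$ is within $1/v$ of $\IP(\tau_R<\tau_L<T_s)$. Therefore
$$
\eta_v(s)+\sqrt v\,J(s/v)=\IE h_v(\tau_R\wedge T_s)+o(1).
$$
By (\ref{apriori}), $h_v\to h$ in $L^1(e^{-st}dt)$. The variables $\tau_R\wedge T_s$ converge in distribution to $\tau\wedge T_s$, and have densities at most $(\|m\|_\infty+s)e^{-st}$. So both expectations converge, and (\ref{WH}) follows.
\endpf

For $h=h_a$ define
$$
h^*(t):=\IE h(\tau\wedge t)-a,\qquad\eta(s):=\IE h(T_s),\qquad\eta^*(s):=\IE h^*(T_s),
$$
and let $\omega(a):=h(\infty)$ and $\kappa(a):=h^*(\infty)=\IE h(\tau)-a$. Equation (\ref{WH}) reads $\eta\eta^*=2s$. Letting $s\downarrow0$ shows that $\kappa\ge0$ and $\omega\kappa=0$. So $h^*$ is nonnegative and nonincreasing, and by Laplace inversion
\begin{equation}\label{conv}
\int_0^th(w)h^*(t-w)\,dw=2\qquad\mbox{for almost all }t>0 .
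\end{equation}
Up to a constant, $\eta$ and $\eta^*$ are conjugate Bernstein functions in the sense of \cite{SSV}. If $\tau$ were infinite they would be $\sqrt{2s+a^2/4}\pm a/2$. These are the Wiener--Hopf factors which arise on splitting the Brownian concave majorant on $[0,T_s]$ at a given slope, and they give $\omega(a)=a_+$. A finite $\tau$ changes the behaviour at the threshold.

\begin{proposition}\label{slope}
The number $a_c:=\sup\{a:\kappa(a)>0\}$ is finite, $\omega$ is nondecreasing on $(a_c,\infty)$, and
$$
\lim_{a\downarrow a_c}\frac{\omega(a)}{a-a_c}=\infty .
$$
\end{proposition}

\proof
By (\ref{conv}) and monotonicity, $t\,h(t)h^*(t)\le2$. Also
$$
h^*(t)\ge h^*(t)-h^*(2t)\ge\oF(2t)\big(h(t)-h(2t)\big).
$$
So $h(t)^2-h(2t)^2\le4/(t\oF(2t))$. Summing over $t,2t,4t,\dots$ and using (\ref{tail}) gives
\begin{equation}\label{upper}
h(t)\le\omega(a)+K\big(t^{-1/2}+t^{-3/8}\big),
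\end{equation}
with $K$ independent of $a$. Hence $a\le\IE h(\tau)\le\omega(a)+K$. So for large $a$ we have $\omega(a)>0$ and $\kappa(a)=0$. Since $\kappa(a)>0$ for $a<0$, the number $a_c$ is finite.

From now on let $a>a_c$, so that $\kappa(a)=0$. We claim that $\eta/(\eta+\eta^*)$ is the Laplace transform of a probability distribution on $[0,\infty)$. For $x>0$ consider the continuous function
$$
\Phi_x(t):=\frac12\int_0^th(w\vee x)\,h^*(t-w)\,dw .
$$
For $t\le x$ it equals $\frac12h(x)\int_0^th^*$. For almost all $t>x$ it equals
$$
1-\frac12\int_0^x\big(h(w)-h(x)\big)h^*(t-w)\,dw
$$
by (\ref{conv}). Both expressions are nondecreasing in $t$. So $\Phi:=\IE\Phi_\tau$ is the distribution function of a measure $\phi$ of mass at most $1$. Because $\kappa=0$, we have $\IE h(w\vee\tau)=h(w)-h^*(w)$. The Laplace transform of $\phi$ is therefore
$$
(\eta-\eta^*)\eta^*/(2s)=1-\eta^*/\eta .
$$
In particular $\eta^*\le\eta$. Next, $h^*(t)=\IE[h(\tau\wedge t)-h(\tau)]\le\oF(t)h(t)$, so for every $t_0$
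$$
\frac{\eta^*(s)}{\eta(s)}\le\frac{s}{\eta(s)}\int_0^{t_0}h+\oF(t_0).
$$
As $s\downarrow0$, $s/\eta=\eta^*/2\to0$. Thus $\eta^*/\eta\to0$, and $\phi$ has mass $1$. The distribution $\sum_{n\ge0}2^{-n-1}\phi^{*n}$ has transform $\eta/(\eta+\eta^*)$, as claimed.

Let $Z_n$ be the sum of $n$ independent steps with this distribution. According to Lemma \ref{diff},
$$
\frac{\partial h_a}{\partial a}=u_a:=\sum_{n\ge0}(M_a\mathcal A)^nM_a1,
$$
where $M_a$ is convolution with the law of $Z_1$, and $\mathcal Af(t):=F(t)f(t)-\int_0^tf\,dF$. If $f$ is the distribution function of a measure, then $\mathcal Af(t)=\int_{[0,t]}F\,df$. Hence
$$
u_a(t)=\sum_{n\ge0}\IE\big[F(Z_1)\cdots F(Z_n);\ Z_{n+1}\le t\big].
$$
This is nonnegative and nondecreasing in $t$. Its limit $u_a(\infty)$ is the mean lifetime of the walk, if it is killed with probability $\oF(Z_n)$ at step $n$. Integrate $h_{a''}-h_{a'}=\int_{a'}^{a''}u_a\,da$ over $t\in[k,k+1]$, and let $k\to\infty$. By monotone convergence,
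\begin{equation}\label{int}
\omega(a'')-\omega(a')=\int_{a'}^{a''}u_a(\infty)\,da\qquad(a_c<a'<a'').
\end{equation}
So $\omega$ is nondecreasing on $(a_c,\infty)$.

Finally, $F(Z_n)\ge F(Z_1)$, so by (\ref{tail})
$$
u_a(\infty)\ge\IE\frac1{\oF(Z_1)}\ge c\,\IE Z_1^{1/4}\ge c\int_0^1\big(1-\IE e^{-sZ_1}\big)s^{-5/4}ds .
$$
Here $1-\IE e^{-sZ_1}=\eta^*/(\eta+\eta^*)\ge s/\eta^2$, and $\eta(s)\le\omega(a)+Ks^{3/8}$ for $s\le1$ by (\ref{upper}). Thus, with $c$ independent of $a$,
$$
u_a(\infty)\ge c\int_0^1\frac{s^{-1/4}\,ds}{(\omega(a)+s^{3/8})^2}.
$$
The right side tends to infinity as $\omega(a)\to0$. If $\omega(a_c+)=0$ the conclusion follows from (\ref{int}), and if $\omega(a_c+)>0$ it is immediate.
\endpf

Proposition \ref{limit} concerns bounded times, whereas $q_L$ and $q_R$ concern infinite time. The next lemma connects the two.

\begin{lemma}\label{transfer}
In the regime $(a,b)$ the following hold for all large $v$:
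\begin{itemize}
\item[(i)] if $\kappa(a)>0$, then $q_L=1$;
\item[(ii)] if $\omega(a)>4b$, then $q_R=1$.
\end{itemize}
\end{lemma}

\proof
(i) Suppose that $q_L<1$ along a subsequence. By (\ref{qs}),
$$
\ell+pJ_0=\frac{q_L}{1+q_L}\le\frac12-\frac{1-q_L}4 .
$$
As $p\ge1/4$, this gives $\IP(\tau_R<\tau_L)\le J_0+1-q_L\le a_v/\sqrt v$. So $\IE[h_v(\tau_R);\tau_R\le t]\le a_v$ for each $t$. Let $v\to\infty$, as in the proof of Proposition \ref{limit}, and then $t\to\infty$. We obtain $\IE h(\tau)\le a$, contrary to $\kappa(a)>0$.

(ii) Constants may now depend on $a$ and $b$. Combine (\ref{Q2}) and (\ref{JJ}) with the inequality $L_0\ge q_L/(1+q_L)$ from (\ref{qs}), and with
$$
\frac{q_L}{1+q_L}-\frac Y{1+Y}\ge\frac{q_L-Y}{2(1+Y)}.
$$
This gives
\begin{equation}\label{loss}
\frac{\sigma}{1-Y}\ge\IE\Big[\big(1-e^{-sD_L}\big)\Big\{\frac1{2(1+Y)}-p\Big(1+\frac1v\Big)F_v(\tau_L)\Big\};\ \tau_L<\infty\Big].
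\end{equation}
Suppose that $t\ge1$ and $h_v(t)\ge3b$, and take $s=1/(vt)$. Then $\sqrt v(1-Y)=\eta_v(1/t)\ge3b(1-e^{-1})>1.8b$. Since $1/(2(1+Y))\ge\frac14+\frac18(1-Y)$, for large $v$ the expression in braces is at least
$$
\frac b{20\sqrt v}+\frac14\oF_v(\tau_L).
$$
The left side of (\ref{loss}) is at most $K/(t\sqrt v)$. Keeping only the event $t<\tau_L\le2t$ on the right side, we find that
\begin{equation}\label{step}
h_v(t)-h_v(2t)\le\frac K{t\,\big(v^{-1/2}+\oF_v(2t)\big)}.
\end{equation}
Sum the right side over $t=2^jt_1$, $j\ge0$, treating $t\le v^{2/3}$ by Lemma \ref{right}. The sum is at most $K(t_1^{-2/3}+v^{-1/6})$. Fix $t_1$ so that this is less than $b$ for large $v$. By Proposition \ref{limit}, $h_v(t_1)>4b$ for large $v$. So (\ref{step}) shows by induction that $h_v(2^jt_1)\ge3b$ for all $j$.

Thus $1-q_L\ge3b/\sqrt v$, which implies $2p(1+q_L)<1$. Equality in (\ref{quarter}) is then impossible, so $\theta=0$. Since $q_L<1$, we must have $q_R=1$.
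\endpf

\paragraph{Proof of Theorem \ref{T2}.}
By Proposition \ref{slope} there is $\delta>0$ such that $\omega(a)>32\delta$ for all $a\ge a_c+\delta$. Choose $a_1\in(a_c-\delta,a_c]$ with $\kappa(a_1)>0$, and put $c_0:=(a_1-\delta/3)/3$. Consider any sequence with $v\to\infty$ and $\lambda$ as in the theorem, and write $p(b):=\frac14+b/(8\sqrt v)$. Expanding $\ell=(1-\lambda)(1-p(b))$ shows that these parameters are in the regime $(a,b)$ with
$$
a=3c_0+b/3=a_1+(b-\delta)/3 .
$$
For $b=\delta$ we have $a=a_1$. For $b=7\delta$ and $b=8\delta$ we have $a>a_c+\delta$, and hence $\omega(a)>4b$. So by Lemma \ref{transfer}, for large $v$,
$$
q_L=1\ \mbox{ at }p(\delta),\qquad q_R=1\ \mbox{ at }p(7\delta)\mbox{ and at }p(8\delta).
$$
As the sequence was arbitrary, this holds for all $v$ above some $v_0$ and all admissible $\lambda$.

Fix such $v$ and $\lambda$, and suppose that $\theta=0$ throughout $I:=[p(\delta),p(7\delta)]$. Consider the sets
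$$
\{p\in I:\ 2p(1+q_R)\le1\},\qquad\{p\in I:\ 2p(1+q_L)\le1\}.
$$
By (\ref{quarter}) they cover $I$, and each contains an endpoint. They are disjoint, because a common point, being above $1/4$, would have $\theta>0$. They are also closed. Indeed $q_L$ is the supremum over $n$ of the probability that one of the first $n$ particles reaches $0$, which is a polynomial in $p$. So $q_L$ is lower semicontinuous, and so is $q_R$. This contradicts the connectedness of $I$.

Hence $\theta(p_2)>0$ for some $p_2$ in the interior of $I$. Take $p_1=p(\delta)$, $p_3=p(8\delta)$ and $c_1=\delta/8$.
\endpf

\section{Complements}\label{comp}

We return to an arbitrary atomless $m$. The point $(\lambda,p)=(1/3,1/4)$, around which we worked above, is the corner of the limiting phase boundary.

\begin{proposition}
For fixed $\lambda$, as $v\to\infty$, both $p_c^-$ and $p_c^+$ converge to
$$
\max\Big\{\frac\lambda{1+\lambda},\ \frac{1-2\lambda}{2-2\lambda}\Big\}.
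$$
\end{proposition}

\proof
This is the value of $\Psi$ at $\alpha_R=0$, and $\alpha_R\le J_0/(r\ell)$. So by Theorem \ref{T1} it suffices to show that $J_0\to0$ uniformly in $p\in[1/4,1/2]$. Take a sequence along which $p$ converges and $(q_R,q_L,J_0)\to(x,y,j)$. For fixed $s$ we have $J(s)\le\sup_de^{-sd}m((0,d/v))\to0$. Let $v\to\infty$ and then $s\downarrow0$ in (\ref{JJ}) and (\ref{root}). This gives $j\le x(y-y_0)$, where $y_0:=\min\{1,\ell/(1-\ell)\}$.

If $j>0$, then $y_0<y\le1$ and $\ell=y_0/(1+y_0)$. By (\ref{qs}) we have $y/(1+y)\le\ell+px(y-y_0)$, that is
$$
1\le px(1+y_0)(1+y)<p(1+x)(1+y).
$$
This contradicts (\ref{quarter}).
\endpf

With the mirror statement for $v\to0$, this shows that for no $\lambda$ can the upper bound in (\ref{JLb}) be improved uniformly in $v$. It also shows that the critical densities depend on the speeds. For $\lambda=1/2$ they equal $1/4$ at $v=1$, and tend to $1/3$ as $v\to\infty$.

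\medskip

The inequality (\ref{quarter}) does not need three velocities. To see this we make the number of particles geometric, and cut the system as one cuts a random walk at its maximum.

\begin{proposition}
Let the velocities have any law of bounded support with an atom of mass $p>0$ at $0$. Let $q_L$ and $q_R$ be the probabilities that $0$ is reached in the two half-line systems. Then $p(1+q_L)(1+q_R)\le1$. In particular, for every symmetric such law,
$$
\theta\ge(2-p^{-1/2})_+^2 .
$$
\end{proposition}

So among symmetric bounded laws, the three-velocity law of \cite{HST} is the least favourable to blockades.

\medskip

\proof
Put particles at $x_1,\dots,x_n$ only. Let $A_n$, $B_n$ and $W_n$ be the probabilities that $x_0$ is not reached, that $x_{n+1}$ is not reached, and that neither is. Let $G_n$ be the probability that each of $x_0,\dots,x_{n-1}$ is reached by a particle starting on its right. Write $A(z),B(z),W(z),G(z)$ for the generating functions, where now $z\in(0,1)$ is a free variable.

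Let $i\le n$ be the least index such that $x_i$ is not reached from its right. For $k<i$, the point $x_k$ is reached by a particle $j$ with $k<j\le i$. Particle $k$ cannot cross the path of $j$, so it never reaches $x_i$. If $i\ge1$, the case $k=i-1$ shows that particle $i$ moves to the left. Hence the first $i$ particles do not interact with the others. Run separately, the two groups realize the events defining $G_i$ and $A_{n-i}$. The same argument proves the converse. So $GA=1/(1-z)$ and $GW=B$. With $f:=(1-z)A$ and $g:=(1-z)B$, it follows that
$$
f(z)g(z)=(1-z)W(z).
$$
Let $V$ be the generating function of the probability that neither end is reached and no particle survives. It is an even function. If neither end is reached then all survivors are blockades, and cutting at them gives $W=\sum_{k\ge0}V(pzV)^k$. So $pzV(z)<1$, and
\begin{equation}\label{minus}
f(-z)g(-z)=\frac{(1+z)V(z)}{1+pzV(z)}\le\frac{1+z}{2pz}.
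\end{equation}

Next let the number of particles be $n$ with probability $(1-z)z^n$. Let $\mathbf f(u,t)$ be the probability that an extra particle of velocity $u$, started at $0$, is alive at time $t$. Thus $f(z)=\mathbf f(0,\infty)$. Lemma \ref{sep} and lack of memory give a collision equation of the kind used in \cite{DRFP}:
$$
\mathbf f=1-\Gamma\mathbf f,\qquad(\Gamma\mathbf f)(u,t):=\sum_{j\ge1}z^j\,\IE\big[\mathbf f(u_j,t_j);\ E_j,\ t_j\le t\big].
$$
Here $u_j$ is the velocity of particle $j$, $E_j$ is the event that it annihilates with the extra particle when those beyond it are removed, and $t_j$ is the time at which they meet. Only odd $j$ contribute. So $\mathbf f=\sum_k(-\Gamma)^k1$ as a power series in $z$, and replacing $z$ by $-z$ turns it into $\sum_k\Gamma^k1$, which has nonnegative terms. At $(0,\infty)$ this gives
$$
f(-z)\ge1+\Gamma1\ge1+\Gamma\mathbf f=2-f(z).
$$
Likewise $g(-z)\ge2-g(z)$. Since the velocities are bounded, an arrival at $0$ in the infinite system is determined by finitely many particles. Hence $\liminf_{z\uparrow1}(1-f(z))\ge q_L$, and similarly for $g$ and $q_R$. Let $z\uparrow1$ in (\ref{minus}).
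\endpf

\section{Appendix}

Here we supply the analytic facts about equation (\ref{WH}) which were used above. Let $\mathcal H:=L^2((0,\infty),e^{-2\gamma t}dt)$, and recall that $\mathcal Af(t)=F(t)f(t)-\int_0^tf\,dF$.

\begin{lemma}\label{diff}
For each $a$, equation {\rm(\ref{WH})} has at most one solution in the class of Proposition \ref{limit}. For $a$ in a bounded interval containing $0$, and $\gamma$ large enough, the map $a\mapsto h_a-h_0$ is continuously differentiable into $\mathcal H$. Its derivative is $\sum_{n\ge0}(M_a\mathcal A)^nM_a1$, where $M_a$ multiplies Laplace transforms by $\eta/(\eta+\eta^*)$.
\end{lemma}

\proof
For a solution $h$, let $\nu:=-dh$. Then
$$
\eta(s)=h(\infty)+\int(1-e^{-st})\,\nu(dt),\qquad\eta^*(s)=\eta(s)-a+\int e^{-st}F(t)\,\nu(dt).
$$
These formulas, and the identity $\eta\eta^*=2s$, extend to $\mathrm{Re}\,s>0$. There $\mathrm{Re}\,\eta\ge0$, and the last integral has modulus at most $\IE h(\tau)$, which is bounded for bounded $a$. Solving the quadratic equation for $\eta$ shows that $\eta$ and $\eta^*$ are both $\sqrt{2s}+O(1)$ as $|s|\to\infty$, uniformly for bounded $a$.

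Take solutions $h_1,h_2$ for parameters $a_1,a_2$, and let $d:=h_2-h_1$. Its Laplace transform $(\eta_2-\eta_1)/s$ is $O(1/|s|)$, so $d\in\mathcal H$ by Plancherel's theorem. We have $h_2^*-h_1^*=d-\mathcal Ad-(a_2-a_1)$, while $\eta_1\eta_1^*=\eta_2\eta_2^*$ gives
$$
(\eta_2-\eta_1)\eta_1^*+\eta_2(\eta_2^*-\eta_1^*)=0 .
$$
Together these say that
\begin{equation}\label{fix}
d=M_{12}\big(a_2-a_1+\mathcal Ad\big),
\end{equation}
where $M_{12}$ multiplies Laplace transforms by $\eta_2/(\eta_2+\eta_1^*)$. For large $\gamma$ this multiplier is analytic with modulus at most $3/5$ on $\mathrm{Re}\,s\ge\gamma$, so $\|M_{12}\|\le3/5$ on $\mathcal H$. By Young's inequality $\|\mathcal A\|\le1+\|m\|_\infty/\gamma\le5/4$ for large $\gamma$. So $\|M_{12}\mathcal A\|\le3/4$, and (\ref{fix}) gives
$$
d=(a_2-a_1)\sum_{n\ge0}(M_{12}\mathcal A)^nM_{12}1 .
$$
This proves uniqueness, and shows that $d\to0$ in $\mathcal H$ as $a_2\to a_1$. By the bound on $h$ and dominated convergence, $\eta$ and $\eta^*$ are then continuous in $a$ for each $s$ with $\mathrm{Re}\,s>0$. So $M_{12}$ is strongly continuous in $(a_1,a_2)$. The series converges uniformly, and the formula for the derivative and its continuity follow.
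\endpf

\end{document}
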